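\documentclass[conference]{IEEEtran}
\usepackage{cite,amsmath,amssymb,amsthm,booktabs,listings,braket,ascmac}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\poly}{\mathrm{poly}}
\renewcommand{\lstlistingname}{Code}
\begin{document}

\title{Exact Scoring for Optimal Static Variable Ordering in Decision Diagram-based Quantum Circuit Simulation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The memory and time needed by a decision diagram (DD)-based quantum circuit simulator depend strongly on the variable order. Existing static ordering methods use heuristic scores, and existing analyses of universal gate sets give only upper bounds on DD size. This paper shows that the size can be computed exactly without simulation. For any circuit of Clifford gates and Pauli rotations, we compute in polynomial time the number of nodes on every level, and the number of recursive calls of the simulator, under any given order. The values are exact for almost all rotation angles and are upper bounds for all angles. They yield a polynomial-time ordering method that, for almost all angles, never needs more calls than the recent scoring heuristic. On a family of $N$-qubit circuits it needs $O(N^2)$ calls where that heuristic needs $\Omega(2^{N/2})$. If no output amplitude vanishes identically, an order that minimizes the output DD is found in time quasi-polynomial in the minimum size. For such circuits built from rotations alone, no dynamic reordering has a smaller peak size.
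\end{abstract}

\section{Introduction}
Classical simulators are a basic tool for developing quantum algorithms. Because an explicit state vector of $N$ qubits has $2^N$ entries, many simulators use a compressed representation. Decision diagram (DD)-based simulators~\cite{qmdd,ddsim} store proportional subvectors only once.

As with Boolean functions~\cite{bryant}, the amount of sharing depends on the variable order. Reordering during the simulation was found to be costly and numerically fragile~\cite{hillmich}, which makes an order fixed in advance attractive. Kimura, Fujita and Wille~\cite{kfw} recently proposed to sort the qubits by a score computed from gate counts, and measured speedups of up to 150 times. Their score carries no guarantee, and they identify the estimation of DD size from the circuit as a difficulty, particularly when parameterized rotations are present.

This paper solves the estimation problem for circuits with independent rotation angles and uses the solution to choose the order. The contributions are the following.
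\begin{itemize}
\item We give a polynomial-time score whose exponential equals the number of nodes on a DD level for almost all angles, and bounds it for all angles (Theorem~\ref{thm:score}). The depth and the number of rotations are unrestricted. To our knowledge, no such formula was known.
\item We obtain a polynomial-time ordering method that, for almost all angles, is never worse than~\cite{kfw} (Theorem~\ref{thm:window}). It can be exponentially better than any rule based on per-qubit gate counts (Proposition~\ref{prop:gap}).
\item For states with full support, we prove that the score is submodular. An order of minimum width $W$ is then found in time $N^{2\log_2W}$ times a polynomial (Theorem~\ref{thm:opt}). This gives guarantees even against dynamic reordering (Corollaries~\ref{cor:mono} and~\ref{cor:schedule}).
\end{itemize}
All results are proved for exact arithmetic, and no experiments are reported. For circuits with fixed non-Clifford angles or shared angles, such as Shor's, we obtain only upper bounds and do not claim to improve the timings of~\cite{kfw}.

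\section{Background \& Existing research}
\subsection{Quantum circuits and stabilizer states}\label{sec:stab}
A circuit applies $M$ gates to $\ket{0\dots0}$ on a set $V$ of $N$ qubits. Each gate is a one-qubit Clifford gate, CX, CZ, or a rotation
\[
R_P(\theta)=\cos(\theta/2)\,I+\sin(\theta/2)\,(-iP)
\]
about a Pauli string $P$. This gate set is universal. The $m$ rotations have angles $\theta_1,\dots,\theta_m$. We call the angles \emph{generic} if the numbers $\tau_j=\tan(\theta_j/2)$ are algebraically independent over $\mathbb{Q}$. This holds for all angle vectors outside a set of measure zero. Circuits with one independent parameter per rotation include the usual hardware-efficient variational circuits, and are also the setting of optimal compilation results~\cite{wetering}.

A stabilizer state $\Psi$ on $n$ qubits is fixed by a group $\cS$ of $2^n$ signed Pauli strings, and $\ket\Psi\!\bra\Psi\propto\sum_{g\in\cS}g$. Up to signs, $\cS$ is a subspace of $\F^{2n}$. Its generators are computed from a Clifford circuit in polynomial time~\cite{ag}. We ignore normalization and take the amplitudes to be algebraic numbers.

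The state $\Psi$ is a tensor product across a partition of the qubits exactly when $\cS$ is a direct sum across it. By uniqueness of the reduced row echelon form, this happens exactly when every row of that form is supported inside one part. Joining qubits that share a row therefore gives the unique finest factorization. We call its parts the \emph{components} of $\Psi$. They do not depend on the signs in $\cS$.

\subsection{DD-based quantum circuit simulation}
We use the edge-weighted DDs of~\cite{ddsim,kfw}, with no skipped levels. For $A\subseteq V$ and $a\in\F^A$, let $\psi_a$ be the subvector of $\psi$ obtained by fixing the qubits in $A$ to $a$. Define
\[
w_\psi(A)=\#\{\text{nonzero }\psi_a\text{, up to scalar multiples}\}.
\]
An order is a chain of prefixes $\emptyset=A_0\subset A_1\subset\dots\subset A_N=V$. The DD has $w_\psi(A_k)$ nodes on level $k+1$, for $0\le k<N$. Its \emph{size} is the sum of these numbers and its \emph{width} is their maximum. A \emph{peak} value is the maximum over the DDs held between gates.

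\paragraph*{Example}
For the GHZ state, $w_\psi(A)=2$ whenever $\emptyset\ne A\ne V$. Every order gives $2N-1$ nodes.

\section{Motivation}\label{sec:motivation}
Apply $H$ to qubits $0,\dots,N-1$ and then $R_{Z_0Z_j}(\theta_j)$ for $1\le j<N$, with generic angles. If qubit 0 is first, only its value must be remembered, and the DD has $2N-1$ nodes. If it is last, the other qubits give it a relative phase $\sum_j\pm\theta_j$. These phases are all different, and the DD has $2^N-1$ nodes. Yet the Schmidt rank is at most 2 across every cut. Thus entanglement does not predict the DD size, and a useful score must distinguish the two sides of a cut.

Existing studies do not provide such a score. The method of~\cite{kfw} counts control bits and rotations on each qubit separately, and that of~\cite{shen} targets Fourier transform and phase estimation circuits. For graph states, DD width is governed by a binary cut-rank~\cite{limdd}, which measures Schmidt rank. Quist, Coopmans and Laarman~\cite{quist} bound the width for Clifford+$T$ circuits by an exponential in the $H$ count, or in the CZ and $T$ counts, regardless of the order. Cheng et al.~\cite{cheng} obtain orders with guarantees from linear rank-width, and de Colnet et al.~\cite{colnet} use rank-width. Both concern the evaluation of a path sum rather than the DD of the state. Our aim is to compute $w_\psi(A)$ itself.

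\section{Proposed method\\exact scoring-based static variable ordering}
We assign scores to \emph{sets} of qubits. The method has three steps, summarized in Code~\ref{code:method}.
\begin{enumerate}
\item Exact scoring: compute the number of nodes just below a prefix by Gaussian elimination.
\item Cost evaluation: convert the scores into the number of recursive calls on that level.
\item Order search: find a cheapest chain of prefixes.
\end{enumerate}

\begin{figure}[tb]
\begin{lstlisting}[caption=Proposed method,label=code:method]
def score(S, A):  # S: stabilizer group of Psi
  SA = elements of S with only I or Z on A
  D  = union of the marker-only components
       of SA after deleting the qubits in A
  SD = elements of SA that are I on D
  S0 = elements of SA that are I outside A
  # z(g): positions in A where g has a Z
  return dim(z(SD)) - dim(z(S0))

def static_order(circuit, seeds, k0, d):
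  # seeds: orders from existing heuristics
  if the output has full support:
    add to seeds an order of minimum output
    width, if that width is at most 2**k0
  return cheapest(window_search(p, d)
                  for p in seeds)
\end{lstlisting}
\end{figure}

\subsection{Exact scoring}
We first separate the angles from the circuit, using a device familiar from measurement-based computation~\cite{mbqc}. For each rotation $R_P(\theta_j)$, add a \emph{marker} qubit in state $\ket0+\ket1$, and replace the rotation by $-iP$ controlled by that marker. This is a Clifford gate. The result is a stabilizer state $\Psi$ on $V\cup E$, where $E$ is the set of markers. The original output is
\begin{equation}\label{eq:contract}
\psi(x)=\sum_{s\in\F^E}\Psi(x,s)\prod_j
\cos^{1-s_j}(\theta_j/2)\,\sin^{s_j}(\theta_j/2).
\end{equation}

Fix $A\subseteq V$. Let $\cS_A$ consist of the stabilizers of $\Psi$ that have only $I$ or $Z$ on $A$. Write them as $g=Z^{z(g)}\otimes g'$, where $z(g)\in\F^A$ and $g'$ carries the sign. The proof below shows that the strings $g'$ form, up to signs, the stabilizer group of every nonzero $\Psi_a$. Let $D$ be the union of those components of this group that contain only markers. Put
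\begin{align*}
\cS_D&=\{g\in\cS_A: g\text{ has only }I\text{ on }D\},\\
\cS_0&=\{g\in\cS_A: g'=\pm I\}.
\end{align*}
The \emph{score} of $A$ is
\begin{equation}\label{eq:score}
f_\Psi(A)=\dim z(\cS_D)-\dim z(\cS_0).
\end{equation}
It depends only on $\cS$ up to signs, and takes $O((N+m)^3)$ bit operations to compute.

\begin{theorem}\label{thm:score}
Let $\Psi$ be any stabilizer state on $V\cup E$, let $\psi$ be given by~\eqref{eq:contract}, and let $f=f_\Psi(A)$.
\begin{enumerate}
\item[(a)] For all angles, $w_\psi(A)\le2^f$.
\item[(b)] For generic angles, $w_\psi(A)=2^f$.
\item[(c)] If the angles are drawn independently and uniformly from $\Gamma$ distinct values in $(-\pi,\pi)$, equality fails with probability at most $m4^f/\Gamma$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Subvectors of $\Psi$.}
A Pauli string containing $X$ or $Y$ has zero diagonal, so
\[
\ket{\Psi_a}\!\bra{\Psi_a}\propto\sum_{g\in\cS_A}(-1)^{z(g)\cdot a}g'.
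\]
The map $g\mapsto(-1)^{z(g)\cdot a}g'$ is a homomorphism. If it sends an element of $\cS_0$ to $-I$, the sum is zero. Otherwise the sum is a nonzero multiple of the projector onto the space fixed by the image. That projector has rank one, so $\Psi_a$ is a stabilizer state and the image is its group. Hence the $a$ with $\Psi_a\ne0$ form a coset of $z(\cS_0)^\perp$, and all these states have the same components.

Write $\Psi_a=v_a\otimes h_a$, with $h_a$ on $D$ and $v_a$ on the remaining qubits. The stabilizers of $v_a$ are $(-1)^{z(g)\cdot a}g'$ for $g\in\cS_D$. Therefore
\begin{equation}\label{eq:class}
v_a\propto v_b\iff a+b\in z(\cS_D)^\perp .
\end{equation}
This divides the coset into exactly $2^f$ classes.

\emph{Upper bound.}
The sum~\eqref{eq:contract} contracts each marker separately, and so turns $h_a$ into a scalar. All $\psi_a$ in one class are thus multiples of one vector, and $\psi_a=0$ outside the coset. This proves (a).

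\emph{Lower bound.}
Define a vector of multilinear polynomials, indexed by $y\in\F^{V\setminus A}$, by
\[
p_a(y)=\sum_{s\in\F^{E\setminus D}}v_a(y,s)\prod_{j\in E\setminus D}\tau_j^{s_j}.
\]
Define the nonzero polynomial $\eta_a$ from $h_a$ in the same way. Apart from a common product of cosines, $\psi_a=\eta_ap_a$.

We claim that the entries of $p_a$ have no nonconstant common factor. Suppose $p_a=r\,p'$, where the polynomial $r$ involves a nonempty set $J$ of variables. Degrees in each variable add under multiplication. So $r$ is multilinear, and no entry of $p'$ involves $J$. Comparing coefficients shows that $v_a$ has a tensor factor on the markers $J$. Then $J$ is a union of marker-only components and lies in $D$, a contradiction.

Now suppose that all $2\times2$ minors of the two-row matrix $(p_a;p_b)$ vanish identically. Then $r\,p_a=r'p_b$ for coprime nonzero polynomials $r,r'$. Thus $r$ divides every entry of $p_b$, and $r'$ divides every entry of $p_a$. By the claim both are constants, so $v_a\propto v_b$.

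Choose one representative of each class. For each representative, some entry of $\eta_ap_a$ is a nonzero polynomial of degree at most $m$. For each pair of representatives, some minor of $(\eta_ap_a;\eta_bp_b)$ is a nonzero polynomial of degree at most $2m$. The product of all these polynomials has degree at most
\[
m2^f+m2^f(2^f-1)=m4^f.
\]
Wherever it is nonzero, $w_\psi(A)=2^f$. Its coefficients are algebraic, which gives (b). The Schwartz--Zippel lemma~\cite{schwartz} bounds the probability of a zero by the degree divided by $\Gamma$, which gives (c).
\end{proof}

\paragraph*{Example}
For the circuit of Sec.~\ref{sec:motivation},
\[
\Psi(x,s)=\prod_j(-i)^{s_j}(-1)^{s_j(x_0+x_j)}.
\]
Suppose $0\in A\ne V$. The markers of the other qubits in $A$ split off into $D$, and the remaining factor depends on $a$ only through $x_0$. The score is 1. If $0\notin A$, every marker stays attached to qubit 0, and the score is $|A|$.

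The score also gives a cut-dependent refinement of gate-count bounds such as those of~\cite{quist}.

\begin{corollary}
Consider a circuit over $\{H,S,\mathrm{CZ},T\}$ with $n_H$ Hadamard gates, $n_{C}$ CZ gates between $A$ and $V\setminus A$, and $n_T$ $T$ gates on $A$. Treating each $T$ as a rotation,
\[
w_\psi(A)\le2^{f_\Psi(A)}\le2^{\min(n_H,\;n_C+n_T)}.
\]
\end{corollary}
\begin{proof}
The first inequality is Theorem~\ref{thm:score}(a). With generic $R_Z$ gates in place of $T$, at most $2^{n_H}$ amplitudes are nonzero, so $f_\Psi(A)\le n_H$ by (b). Vectors $\Psi_a$ from different classes have opposite eigenvalues for some $g'$ and are orthogonal. Hence $2^{f_\Psi(A)}$ is at most the Schmidt rank of $\Psi$ between $A$ and all other qubits. Only $n_C+n_T$ gates cross that cut, and each at most doubles the rank.
\end{proof}

\subsection{Cost evaluation}
Two orders with equal node counts can have very different running times~\cite{kfw}, so we also count the work. We fix the following recursive gate routine. Multi-qubit rotations are first expanded into Clifford gates and one $R_Z$.

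The routine descends from the root, with one node as its argument, until it meets a qubit of the gate.
\begin{itemize}
\item A diagonal or antidiagonal one-qubit gate rescales or exchanges the two edges there and stops.
\item Any other one-qubit gate, called \emph{mixing}, descends with the pair of subvectors for $x_q=0,1$, where $q$ is its qubit. It returns the two required linear combinations. It stops when the pair is linearly dependent, since only edge weights then change.
\item A two-qubit gate stops at its lower qubit. In between, it follows only the 1-branch if the upper qubit is a control (either qubit, for CZ). It carries the pair of subvectors if the upper qubit is the target of CX.
\end{itemize}
Zero arguments return at once. Within one gate, results are cached up to a common scalar of the arguments. The \emph{cost} of an order is the number of calls, over all gates, that are neither answered by the cache nor stopped at once. Each such call takes $O(1)$ arithmetic and table operations and creates at most two nodes.

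\begin{table}[t]
\centering
\caption{Calls made by one gate on the level below prefix $A$}
\label{tab:calls}
\begin{tabular}{ll}\toprule
Gate qubits that lie in $A$ & Calls (generic angles)\\\midrule
None & $2^{f_\Psi(A)}$\\
Only a control $c$ & $2^{f_{\Pi_c\Psi}(A)}$, or 0 if $\Pi_c\Psi=0$\\
Only the target $q$ of CX & $2^{f_\Psi(A-q)}$\\
The qubit $q$ of a mixing gate & $e\cdot2^{f_\Psi(A-q)}$\\
Any other case & 0\\\bottomrule
\end{tabular}
\end{table}

\begin{lemma}\label{lem:cost}
There is a function $\kappa(A)$, computable in time $\poly(N,M)$, such that $\sum_{k<N}\kappa(A_k)$ equals the cost of the order for generic angles and bounds it for all angles.
\end{lemma}
\begin{proof}
Let $\kappa(A)$ be the sum over all gates of the entry in TABLE~\ref{tab:calls}. There $\Psi$ is the marked state before the gate and $\Pi_c$ projects onto $x_c=1$. The number $e\in\{0,1\}$ is $f_{\Psi_a}(\{q\})$, for any $a\in\F^{A-q}$ with $\Psi_a\neq0$. It does not depend on $a$, because these states have the same group up to signs.

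In the first three rows, the distinct arguments are counted by $w_\psi(A)$, $w_{\Pi_c\psi}(A)$ and $w_\psi(A-q)$. For the third, note that a pair of subvectors for $x_q=0,1$ is one subvector at $A-q$. Since $\Pi_c\Psi$ is zero or a stabilizer state, Theorem~\ref{thm:score} applies in all three cases.

In the fourth row, the calls are the linearly independent pairs. Each of them is reached, because restrictions of a dependent pair are dependent. The pair $\psi_a$ is independent exactly when $w_{\psi_a}(\{q\})=2$. Apply Theorem~\ref{thm:score} to $\Psi_a$. If $e=0$, no pair is independent for any angles. If $e=1$, every nonzero pair is independent for generic angles.
\end{proof}

\subsection{Order search for arbitrary circuits}
The cost is a sum over prefixes, so the subset dynamic program of Friedman and Supowit~\cite{fs} applies. Their algorithm starts from the truth table, whereas Lemma~\ref{lem:cost} needs only the circuit. We restrict the search to a window around a given order, as Balas~\cite{balas} did for tours.

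\begin{theorem}\label{thm:window}
Given a circuit, a seed order and $d\ge0$, one can find in time $\min(4^d,2^N)\,\poly(N,M)$ an order with the following property. For all generic angles, its cost is at most that of every order that moves each qubit at most $d$ positions from the seed.
\end{theorem}
\begin{proof}
In such an order, the prefix of size $k$ contains all qubits with seed position at most $k-d$, and none with seed position above $k+d$. At most $4^d$ sets of each size satisfy this. Join $A$ to $A+q$ whenever both satisfy it, and give each $A\ne V$ the weight $\kappa(A)$. By Lemma~\ref{lem:cost}, a shortest path from $\emptyset$ to $V$ is the required order.
\end{proof}

For $d=O(\log N)$ the search takes polynomial time, and it never does worse than the seed. For $d=N$ it returns a global optimum. The result does not depend on the angles, so one search serves all iterations of a variational algorithm.

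\subsection{Order search for states with full support}
A state has \emph{full support} if none of its amplitudes vanishes identically in the angles. If a circuit begins with $R_Y$ on every qubit, all states after that layer have full support. Indeed, the states produced by the layer span the whole space, and the later gates are unitary. In this case the exponential search can be avoided.

\begin{lemma}\label{lem:sub}
If $\psi$ has full support, then $f=f_\Psi$ is submodular:
$f(A\cap B)+f(A\cup B)\le f(A)+f(B)$.
\end{lemma}
\begin{proof}
Take generic angles, so that every amplitude is nonzero. Then $z(\cS_0)=0$ for every $A$. Regard $K(A)=z(\cS_D)^\perp\subseteq\F^A$ as a subspace of $\F^V$, so that $f(A)=|A|-\dim K(A)$.

The proof of Theorem~\ref{thm:score} shows that $\psi_a\propto\psi_b$ exactly when $a+b\in K(A)$. So $\delta\in K(A)$ exactly when the following holds for every $q\notin A$: $\delta_q=0$, and $\psi(x+\delta)/\psi(x)$ does not depend on $x_q$. This condition on $q$ does not involve $A$. Hence
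\begin{align*}
K(A\cap B)&=K(A)\cap K(B),\\
K(A\cup B)&\supseteq K(A)+K(B).
\end{align*}
Taking dimensions gives the claim.
\end{proof}

Nagamochi~\cite{nagamochi} showed that layouts of bounded width can be optimized for submodular functions. Lemma~\ref{lem:sub} makes his approach available for DDs. We include a full proof of the version we need.

\begin{theorem}\label{thm:opt}
Suppose the output has full support and the angles are generic. An order minimizing the width of the output DD can be found in time $N^{2\log_2W}\poly(N,M)$, where $W$ is the minimum width. The same holds with size in place of width.
\end{theorem}
\begin{proof}
Fix an integer $k$. Give a set $A$ the price $2^{f(A)}$ if $f(A)\le k$, and $\infty$ otherwise. For $L\subset R$, we seek a chain from $L$ to $R$, adding one qubit at a time, that minimizes the maximum (or the sum) of the prices strictly between $L$ and $R$. The case $|R\setminus L|=1$ is trivial.

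Otherwise, try every choice of the first qubit $u$ and the last qubit $v\neq u$. Let $\mu$ be the minimum of $f$ on the interval $\mathcal I=\{A:L+u\subseteq A\subseteq R-v\}$. Discard the choice if $\mu>k$. If it is kept, compute a maximal chain $B_1\subset\dots\subset B_p$ of minimizers in $\mathcal I$. This takes polynomial time. A submodular function can be minimized over an interval in polynomial time~\cite{iff}, and $O(N^2)$ minimizations decide whether a gap in the chain holds another minimizer.

Some optimal chain with this $u$ and $v$ passes through every $B_i$. To see this, take any chain and move the qubits of $B_i$ ahead of the others, keeping the relative order in both groups. The prefix $O\in\mathcal I$ that ends at a given qubit becomes $O\cap B_i$ or $O\cup B_i$. Both sets lie in $\mathcal I$ and have score at least $\mu=f(B_i)$. By submodularity, both have score at most $f(O)$. So no price increases. Doing this for $i=1,\dots,p$ keeps the earlier $B_i$ as prefixes.

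It remains to recurse between consecutive distinct members of $L+u,B_1,\dots,B_p,R-v$. By maximality, every set strictly inside one of these intervals has score above $\mu$. Thus $\mu\ge j$ at recursion depth $j$, and the depth is at most $k+1$. For each choice of $u,v$, the lengths of the subintervals add up to at most $|R\setminus L|$. Starting from $(\emptyset,V)$, there are therefore at most $N^{2j+1}$ subproblems at depth $j$. The total time is $N^{2k}\poly(N,M)$.

Run this for $k=0,1,\dots$. For width, stop at the first finite value. For size, stop when the best order found has fewer than $2^{k+1}$ nodes, since every excluded order has at least that many. In both cases $k\le\log_2W$.
\end{proof}

Stopping at a constant $k_0$ keeps Code~\ref{code:method} polynomial. The next two results extend the guarantee from the output to the whole simulation. Let $f_t$ be the score of the state after $t$ gates.

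\begin{corollary}\label{cor:mono}
Suppose a circuit consists of one-qubit Clifford gates followed by Pauli rotations, each applied as one gate. If its output has full support and the angles are generic, the order of Theorem~\ref{thm:opt} minimizes the peak size (or peak width) among all static orders and all dynamic reordering strategies.
\end{corollary}
\begin{proof}
The states before the first rotation are product states. Each later state is the output with the remaining angles set to zero. Theorem~\ref{thm:score} gives $f_t(A)\le f_M(A)$ for all $t$ and $A$. So a static order has its peak at the output. Every dynamic strategy must also hold the output in some order.
\end{proof}

With fixed entangling gates, intermediate DDs can be larger than the output. Optimizing a single order is then hard (Proposition~\ref{prop:hard}), but a good sequence of orders can still be fixed in advance.

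\begin{corollary}\label{cor:schedule}
Suppose a circuit begins with $R_Y$ on every qubit. Let $W$ be the least peak width of any static order or dynamic strategy, for generic angles. In time $N^{4\log_2W}\poly(N,M)$, before simulation, one can compute a schedule of adjacent level exchanges whose peak width is at most $W^4$ for all angles.
\end{corollary}
\begin{proof}
During the first layer, every order has width 1. The best strategy applies each later gate $t$ in an order on whose prefixes $f_{t-1}+f_t\le2\log_2W$. This sum is submodular, so the search of Theorem~\ref{thm:opt} finds such an order $\pi_t$.

To pass from $\pi_t$ to $\pi_{t+1}$, raise the first qubit of $\pi_{t+1}$ to the top, then raise the second to the second position, and so on. Every prefix that occurs is the union of a prefix of $\pi_t$ and a prefix of $\pi_{t+1}$. Since $f_t$ is submodular and nonnegative, its value on that union is at most $4\log_2W$. Apply Theorem~\ref{thm:score}(a).
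\end{proof}

\section{Analysis}
\subsection{Analysis 1: Comparison with count-based orders}
Call a deterministic ordering rule \emph{count-based} if it sees only the qubit labels and how often each qubit takes each role in each type of gate. The score of~\cite{kfw} is count-based, as are its Original, Reversed and nGates baselines.

\begin{proposition}\label{prop:gap}
For every count-based rule and every even $N$, there is a circuit with $5N/2$ gates on which, for generic angles, the rule has cost $\Omega(2^{N/2})$. Code~\ref{code:method} with $k_0\ge1$ has cost at most $10N^2$ on it.
\end{proposition}
\begin{proof}
We adapt the pairing example of~\cite{bryant}. Let $h=N/2$. Apply $R_Y$ and then $R_Z$ to every qubit. Then apply CX from $j$ to $h+\sigma(j)$ for $1\le j\le h$, where $\sigma$ is a permutation.

A pair with one-qubit states $\alpha,\beta$ gets amplitudes $\alpha_x\beta_{x+y}$, with addition modulo 2. Their determinant $\alpha_0\alpha_1(\beta_0^2-\beta_1^2)$ is nonzero. Since $w$ is multiplicative over tensor products, $f_t(A)$ is the number of pairs split by $A$ whose CX has been applied.

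The order chosen by the rule does not depend on $\sigma$. If its upper half contains $p$ controls, then its lower half contains $p$ targets. So $\sigma$ can be chosen to make the middle cut split all $h$ pairs. The output then has at least $2^h$ nodes, and each call creates at most two.

Keeping each pair adjacent gives width 2, so the search of Theorem~\ref{thm:opt} supplies a seed of width 2. Each prefix $A$ of that seed splits at most one pair, and $A-q$ splits at most two. Every entry of TABLE~\ref{tab:calls} is therefore at most 4, and the cost is at most $4NM=10N^2$. The window search cannot increase it.
\end{proof}

For the score of~\cite{kfw}, the choice of $\sigma$ is not even needed, because that score places all controls above all targets.

\begin{itembox}[l]{Summary of Analysis 1}
For generic angles, Code~\ref{code:method} seeded with existing heuristics never costs more than any of them. Its gain over a count-based rule can be exponential.
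\end{itembox}

\subsection{Analysis 2: Variational benchmark circuits}
The score can also certify that no order saves memory.

\begin{proposition}\label{prop:ansatz}
Let a circuit of rotations and CX gates end with an $R_Y$ layer, a CX network $\ket u\mapsto\ket{Gu}$ and another $R_Y$ layer, possibly with further rotations in between or after. If the bipartite graph with biadjacency matrix $G$ is connected, then for generic angles the output has $2^N-1$ nodes in every order.
\end{proposition}
\begin{proof}
Setting angles to zero cannot raise $w_\psi(A)$ above its generic value, so it suffices to treat the three named layers alone. With markers $u$ and $s$ for the two $R_Y$ layers,
\[
\Psi=\sum_{u,s}(-1)^{s\cdot Gu}\ket{Gu+s}\ket{u,s}.
\]
For $x\in\F^V$, the states $\Psi_x$ have disjoint supports. The exponent $(x+Gu)\cdot Gu$ is linear in $u$ modulo 2, so each $\Psi_x$ equals $\sum_u\ket{u,Gu}$ up to Pauli gates. Up to Hadamard gates, this is the graph state of the connected bipartite graph of $G$. It has a single component.

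Let $A\ne V$. A marker-only component of $\Psi_a$ would be a common tensor factor of all $\Psi_x$ with $x$ extending $a$. It would thus be all of $E$, making at least two of these states proportional, which is impossible. Hence $D=\emptyset$. The $2^{|A|}$ states $v_a=\Psi_a$ are nonzero and have disjoint supports, so $f_\Psi(A)=|A|$.
\end{proof}

The linear CX ladder gives the all-ones triangular matrix $G$, and the all-pairs layer in lexicographic order gives a bidiagonal one. Both graphs are connected. This agrees with the $262{,}143=2^{18}-1$ nodes reported in~\cite{kfw}, under two orders, for the 18-qubit Real Amplitudes and Efficient SU2 circuits.

\begin{itembox}[l]{Summary of Analysis 2}
For these circuits, all $N!$ orders give a complete tree at the output. The order can only affect the work done on the way, which Lemma~\ref{lem:cost} counts.
\end{itembox}

\subsection{Analysis 3: Limits of static ordering}
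Unless P${}={}$NP, Theorem~\ref{thm:score}(b) has no analogue for all angles, and Corollary~\ref{cor:mono} has no analogue for all circuits with full support.

\begin{proposition}\label{prop:hard}
(a) Given a Clifford+$T$ circuit and an order, it is NP-hard to distinguish output size $N$ from output size at least $2^{N/3}$.
(b) Given a generic $R_Y$ layer followed by CZ gates, it is NP-complete to decide whether some static order has peak width at most 2.
\end{proposition}
\begin{proof}
(a) We use the usual reduction from satisfiability (cf.~\cite{hard}). Given a formula $\varphi$, prepare
\[
\sum_{a,b\in\F^h}\sum_y(-1)^{\varphi(y)\,a\cdot b}\ket{a,b,y}\ket{0\dots0}.
\]
To do so, compute $\varphi$ reversibly, apply $h$ CCZ gates, and uncompute. Toffoli and CCZ gates have exact Clifford+$T$ circuits. Choose $h$ so that $h\ge N/3$, and place the register $a$ first. If $\varphi$ is unsatisfiable, the output is a product state and has $N$ nodes. Otherwise the $2^h$ subvectors are distinct and agree on their nonzero entries with $b=0$, so no two are proportional.

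(b) Theorem~\ref{thm:score} puts the problem in NP. We reduce from Betweenness, which is NP-complete~\cite{opatrny}. It asks for a total order in which $b$ lies between $a$ and $c$ for each given triple $(a,b,c)$.

Use two qubits $v,v'$ for each element $v$. To \emph{test} two disjoint pairs of qubits, apply CZ to both pairs and then undo both gates. Each CZ entangles its pair. So the width stays at most 2 exactly when no prefix splits both pairs, that is, when one pair wholly precedes the other.

For each triple, test $\{a,a'\}$ against $\{b,c\}$, and $\{c,c'\}$ against $\{a,b\}$. If both tests pass, neither $a$ nor $c$ is the middle element, so $b$ is. Conversely, a solution of Betweenness passes all tests once each $v'$ is placed directly after $v$.
\end{proof}

\section{Conclusions}
We showed that for Clifford circuits with generic rotations, the size of every DD level and the work of every gate are given by ranks of binary matrices. Static orders can therefore be compared exactly before simulation. This gives a polynomial-time method that is never worse, and sometimes exponentially better, than count-based scoring. Under full support, it also gives an order of minimum output size in time quasi-polynomial in that size.

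Several questions remain. The running time of an implementation has not been measured, and floating-point simulators may merge or separate nodes differently from exact arithmetic. We do not know whether Theorem~\ref{thm:opt} holds without full support. Finally, Proposition~\ref{prop:hard} leaves room for exact scores on structured circuits with fixed or shared angles, such as phase estimation and Shor's algorithm.

\end{document}
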